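\documentclass[]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\zb{\mathbb Z}
\def\qb{\mathbb Q}
\def\y{{\bf y}}
\def\af{\mathfrak a}
\def\bfr{\mathfrak b}
\def\sg{\mathfrak S}
\def\ac{\mathcal A}
\def\ok{\mathcal O_K}

\title{\large\bf ON THE DIVISOR PROBLEM FOR POLYNOMIALS OF ARBITRARY DEGREE IN ONE VARIABLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a number field of degree $d\ge3$, and let $1,\omega_1,\dots,\omega_{d-2}$ be linearly independent algebraic integers of $K$. We prove the conjectured asymptotic formula for
$$\sum_{x\le X}\tau\big(N_{K/\qb}(x+y_1\omega_1+\dots+y_{d-2}\omega_{d-2})\big)$$
for almost all integer vectors $\y$ with $|y_i|\le X$. In the cubic case one parameter suffices. For example, the formula holds for $x^3+2y^3$ for almost all integers, and almost all primes, $y\le X$. The main tool is a mean square estimate, which also gives every irreducible binary form the level of distribution $X^{3/2-\varepsilon}$ when one variable carries an arbitrary bounded weight.
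\end{abstract}

\tableofcontents

\section{Introduction}

Let $\tau(n)$ denote the number of positive divisors of a nonzero integer $n$. For an irreducible polynomial $f\in\zb[x]$ of degree $d$ it is expected that
\begin{equation}\label{conj}
\sum_{1\le x\le X}\tau(f(x))\sim d\,\sg_f\,X\log X,\qquad
\sg_f=\lim_{s\to1^+}(s-1)\sum_{q\ge1}\frac{\varrho_f(q)}{q^s},
\end{equation}
where $\varrho_f(q)$ is the number of roots of $f$ modulo $q$.

Erd\H os \cite{Erdos} proved that the sum has order $X\log X$. For $d=2$ the formula is classical, and Hooley \cite{Hooley63} obtained a power saving for $x^2+a$. For $d\ge3$ it is not known for a single polynomial. One needs to count the divisors of $f(x)$ up to $X^{d/2}$, and the direct count stops at about $X$. The recent theorem of Walsh \cite{Walsh} on higher divisor functions in one variable concerns the reducible quadratic $x(x+h)$.

More is known in several variables. Lapkova and Zhou \cite{LZ} treated all the divisor functions $\tau_k$ over quadratic polynomials in at least three variables with nonsingular quadratic part. Greaves \cite{Greaves} found the asymptotic formula for $\tau$ over irreducible binary cubic forms, and Daniel \cite{Daniel} did so for quartic forms. Leung and Pandey \cite{LP} have now obtained a power saving for $x^4+y^4$. Greaves' theorem gives the total of the sums $\sum_x\tau(x^3+2y^3)$ over all $y$. It does not show that the individual sums have the expected size, and it does not allow $y$ to be prime.

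Results for almost all polynomials are of two kinds. Browning, Sofos and Ter\"av\"ainen \cite{BST} proved the Bateman--Horn and Chowla conjectures on average over all polynomials of degree $d$ and height $H$, with the variable running up to a small power of $H$. For a fixed form, Fouvry and Iwaniec \cite{FI} were able to put an arbitrary weight on one variable of $x^2+y^2$. Their argument uses the spacing of the roots of quadratic congruences. For binary forms of higher degree with such a weight, the best level of distribution known to us is Irving's $X^{4/3-\varepsilon}$ \cite{Irving}. This is short of the level $X^{3/2}$ that the cubic divisor problem requires.

In this paper we prove \eqref{conj} for almost all members of thin families of polynomials of any degree, all defining one given field. Let $K$ be a number field of degree $d$, let $m\ge1$, and let $1,\omega_1,\dots,\omega_m\in K$ be linearly independent over $\qb$. Write $\xi(\y)=y_1\omega_1+\dots+y_m\omega_m$ and
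\begin{equation}\label{defF}
F(x,\y)=c\,N_{K/\qb}\big(x+\xi(\y)\big),
\end{equation}
where $c$ is a nonzero integer for which $F$ has integer coefficients. Every irreducible binary form of degree $d\ge2$ has this shape with $m=1$. We write $\varrho_\y(q)$ and $\sg(\y)$ for the quantities in \eqref{conj} attached to the polynomial $x\mapsto F(x,\y)$.

Our main theorem is as follows.

\begin{theorem}\label{mth}
Let $d\ge3$ and $m=d-2$. For all but
$$O\Big(X^{m}\exp\big(-(\log X)^{1/10}\big)\Big)$$
vectors $\y\in\zb^m\cap[-X,X]^m$, the polynomial $F(x,\y)$ is irreducible over $\qb$, and
$$\sum_{x\in I\cap\zb}\tau\big(F(x,\y)\big)=d\,\sg(\y)\,|I|\log X+O\big(X(\log X)^{1/2}\big)$$
for every interval $I\subset[-X,X]$. For these $\y$ we have
$$(\log\log X)^{-C}\ll\sg(\y)\ll(\log\log X)^{C}.$$
The constant $C$ and the implied constants depend only on $K$, $\omega_1,\dots,\omega_m$ and $c$.
\end{theorem}

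The family has only $O(X^{d-2})$ members, and the values involved lie in a set of $O(X^{d-1})$ integers of size $O(X^d)$. For $d=3$ the number of polynomials is no larger in order than the length of the sum. The exceptional set saves more than any power of $\log X$, so the parameters may be taken to be prime.

\begin{corollary}\label{cor}
Let $F\in\zb[x,y]$ be an irreducible binary cubic form. For all but $O(X\exp(-(\log X)^{1/10}))$ primes $p\le X$ we have
$$\sum_{1\le x\le X}\tau\big(F(x,p)\big)=3\,\sg(1)X\log X+O\big(X(\log X)^{1/2}\big).$$
Moreover,
$$\sum_{p\le X}\ \sum_{1\le x\le X}\tau\big(F(x,p)\big)=3\,\sg(1)X^2+O\big(X^2(\log X)^{-1/2}\big).$$
\end{corollary}

We stress that these results give only the leading term, and that they do not prove \eqref{conj} for any prescribed polynomial of degree at least three.

The key estimate holds for every $m$. Fix a positive multiple $\Delta$ of $c$ such that all $\Delta\omega_i$ lie in $\ok$. Let $\ac$ be the set of nonzero ideals $\af\subset\ok$ coprime to $\Delta$ for which the additive group $\ok/\af$ is cyclic. If $\af\in\ac$ has norm $q$, then $(q,\Delta)=1$ and $\ok/\af\cong\zb/q\zb$ as rings. Hence there are integers $\nu_i$ with $\Delta\omega_i\equiv\Delta\nu_i\pmod\af$. We write $\af\mid x+\xi(\y)$ to mean that $\af$ divides $\Delta(x+\xi(\y))$, or equivalently that
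\begin{equation}\label{lin}
x+\nu_1y_1+\dots+\nu_my_m\equiv0\pmod q.
\end{equation}
For an interval $I$, and integers $b$ and $u\ge1$ with $(u,N\af)=1$, put
$$R_\af(\y;I,u,b)=\#\{x\in I\cap\zb:\ x\equiv b\ (\mathrm{mod}\ u),\ \af\mid x+\xi(\y)\}-\frac{|I|}{uN\af}.$$

\begin{theorem}\label{var}
Let $m\ge1$, $X\ge3$ and $1\le Q\le X^{(m+2)/2}$. Uniformly in $I\subset[-X,X]$, $u$, $b$ and complex numbers $|\lambda_\af|\le1$, we have
$$\sum_{\y\in\zb^m\cap[-X,X]^m}\bigg|\sum_{\substack{\af\in\ac,\ N\af\le Q\\ (N\af,u)=1}}\lambda_\af R_\af(\y;I,u,b)\bigg|^2\ll X^{m+1}Q^{2/(m+2)}(\log X)^C.$$
\end{theorem}

When $m=1$, Cauchy's inequality gives, for any weight with $|g(y)|\le1$,
$$\sum_{\af\in\ac,\ N\af\le Q}\bigg|\sum_{|y|\le X}g(y)R_\af(y;I,1,0)\bigg|\ll X^{3/2}Q^{1/3}(\log X)^C.$$
This beats $X^2$ as long as $Q\le X^{3/2}(\log X)^{-B}$ with $B$ large. It raises Irving's exponent $4/3$ to $3/2$ in every degree.

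The proof of Theorem \ref{var} combines Linnik's dispersion method with an idea of Daniel \cite{Daniel}, used for norm forms by Maynard \cite{Maynard}: a short vector lies in few of the relevant lattices, because their indices divide the value of the form. The new step is to apply this idea to the fibre product of two such lattices over $\y$. No information on the spacing of roots of congruences is then needed. The divisors just beyond the resulting level are estimated by Hooley's Fourier method \cite{Hooley79}, after separating small and large prime factors as in \cite{Erdos}.

\paragraph{Notations.}
We assume that $X$ is large and put $L=\log X$. The letter $p$ denotes a prime, $|\y|$ is the maximum norm, and $|I|$ is the length of $I$. Sums over $x$ and $\y$ run over integer points. We write $u\mid D^\infty$ if every prime factor of $u$ divides $D$. The number of ideals of $\ok$ of norm $q$ is $a(q)$, so that $a(q)\le\tau_d(q)\le\tau(q)^{d-1}$. We use Weber's estimate $\sum_{q\le t}a(q)=\kappa t+O(t^{1-1/d})$, where $\kappa>0$ is the residue of $\zeta_K$ at $1$. The constant $C$ may change from line to line, and $A$ is an arbitrarily large fixed number. No constant depends on $\y$.

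\section{The proof of Theorem \ref{mth}}

\subsection{Setting up the hyperbola method}

Let $d\ge3$ and $m=d-2$. Define
$$\chi_\y(T)=N_{K/\qb}\big(T+\Delta\xi(\y)\big)\in\zb[T],\qquad D(\y)=\Delta\cdot\mathrm{disc}\,\chi_\y.$$
Then
\begin{equation}\label{chiF}
c\,\chi_\y(\Delta x)=\Delta^dF(x,\y).
\end{equation}
We have $D(\y)\ne0$ exactly when $\xi(\y)$ generates $K$, and in that case $F(x,\y)$ is irreducible. The span of $1,\omega_1,\dots,\omega_m$ has dimension $d-1>d/2$, so it lies in none of the finitely many proper subfields of $K$. Therefore the polynomial $D$ is not identically zero.

Call $\y$ \emph{admissible} if $|\y|\le X$ and $D(\y)\ne0$. All but $O(X^{m-1})$ vectors with $|\y|\le X$ are admissible. When $\y$ is fixed we abbreviate
$$D=D(\y),\qquad\varrho=\varrho_\y,\qquad n=|F(x,\y)|,$$
and we let $n_D$ be the largest divisor of $n$ composed of primes dividing $D$. Note that $n\ne0$ whenever $\y\ne{\bf0}$. Our parameters are
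$$E=\exp(L^{1/10}),\qquad Q=(X/E^{11})^{d/2},\qquad\sigma=1/\log L.$$
Observe that $E^{-\sigma}\ll L^{-A}$.

We need three lemmas. The first two are proved in Section \ref{secdiv} and the third in Section \ref{secss}.

\begin{lemma}\label{mom}
Let $k\ge1$ be fixed. For $Z\ge1$ and $0<|\y|\le Z$ we have
$$\sum_{|x|\le Z}\tau\big(F(x,\y)\big)^k\ll Z(\log2Z)^C.$$
This holds for every $m\ge1$.
\end{lemma}

\begin{lemma}\label{tail}
Let $B,k\ge1$ be fixed. For admissible $\y$ we have
\begin{align}
\prod_{p\mid D}\big(1+Bp^{-1+d\sigma}\big)&\ll(\log L)^C,\label{t1}\\
\sum_{u\mid D^\infty}\varrho(u)u^{-1+\sigma}&\ll(\log L)^C,\label{t2}\\
\sum_{|x|\le X,\ n_D>E}\tau(n)^k&\ll XL^{-A}.\label{t3}
\end{align}
\end{lemma}

\begin{lemma}\label{sing}
For admissible $\y$ we have $(\log L)^{-C}\ll\sg(\y)\ll(\log L)^C$ and
$$\sum_{q\le Q}\frac{\varrho(q)}q=\sg(\y)\log Q+O\big((\log L)^C\big).$$
\end{lemma}

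Fix an admissible $\y$. If $n>Q^2$, then pairing $q$ with $n/q$ gives
$$\tau(n)=2\,\#\{q\mid n:q\le Q\}+\#\{q\mid n:Q<q<n/Q\}.$$
If $n\le Q^2$, then $x$ is within $Q^{2/d}=X/E^{11}$ of a complex root of $F(\cdot,\y)$. There are $O(X/E^{11})$ such $x$. By Cauchy's inequality and Lemma \ref{mom}, the sum of $\tau(n)$ over them is $O(X)$. Hence
\begin{equation}\label{hyp}
\sum_{x\in I}\tau(n)=2S_1(I)+O(S_2+X),
\end{equation}
where
$$S_1(I)=\sum_{q\le Q}\#\{x\in I:q\mid n\},\qquad S_2=\sum_{|x|\le X}\#\{q\mid n:Q<q<n/Q\}.$$

In Subsection \ref{ssmid} we show that, for every admissible $\y$,
\begin{equation}\label{est2}
S_2\ll XL^{1/2}.
\end{equation}
Put $J=\lceil L^2\rceil$ and $I_j=[-X,-X+2Xj/J]$ for $0\le j\le J$. In Subsection \ref{sssmall} we construct a set $\mathcal E$ with $\#\mathcal E\ll X^m/E$ such that
\begin{equation}\label{est1}
S_1(I_j)=|I_j|\sum_{q\le Q}\frac{\varrho(q)}q+O(X)
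\end{equation}
for all $j$ and all admissible $\y\notin\mathcal E$.

Since $2\log Q=dL+O(L^{1/10})$, the formula of Theorem \ref{mth} for $I=I_j$ follows from \eqref{hyp}, \eqref{est2}, \eqref{est1} and Lemma \ref{sing}. The divisor sum increases with the interval, while the main terms for $I_j$ and $I_{j+1}$ differ by $O(X)$. So the formula holds for all initial segments of $[-X,X]$. Subtracting two of them gives a general interval. It remains to prove \eqref{est2} and \eqref{est1}.

\subsection{Contribution from the middle divisors}\label{ssmid}

The next lemma is proved in Section \ref{secdiv}.

\begin{lemma}\label{mid}
For admissible $\y$ and $W\ge1$ we have
$$\sum_{|x|\le X}\max_{z\in\mathbb R}\#\{q\mid n:|\log q-z|\le W\}\ll XL^{\sqrt2-1+1/100}\,W^{1/\sqrt2}(\log L)^C.$$
\end{lemma}

We have $n\ll X^d=Q^2E^{11d}$. Thus every $q$ counted in $S_2$ satisfies $|\log q-\log Q|\ll L^{1/10}$. Lemma \ref{mid} with $W\asymp L^{1/10}$ now gives \eqref{est2}, because
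$$\sqrt2-1+\frac1{100}+\frac1{10\sqrt2}<0.495.$$

\subsection{Contribution from the small divisors}\label{sssmall}

Away from the primes dividing $D$, the roots of $F(x,\y)$ are indexed by a set which does not depend on $\y$.

\begin{lemma}\label{ideals}
Let $D(\y)\ne0$ and $(q,D(\y))=1$. Sending $\af$ to the class $x\bmod q$ for which $\af\mid x+\xi(\y)$ gives a bijection from $\{\af\in\ac:N\af=q\}$ to the set of roots of $F(x,\y)$ modulo $q$.
\end{lemma}

\begin{proof}
The algebraic integer $\eta=-\Delta\xi(\y)$ has minimal polynomial $\chi_\y$. The index $[\ok:\zb[\eta]]$ divides $\mathrm{disc}\,\chi_\y$, so it is prime to $q$. Therefore
$$\ok/q\ok\cong(\zb/q\zb)[T]/(\chi_\y).$$
The ideals in $\ac$ of norm $q$ are the kernels of the ring homomorphisms $\ok\to\zb/q\zb$, and each kernel determines its homomorphism. These homomorphisms correspond to the roots of $\chi_\y$ modulo $q$, the root being the image of $\eta$. Write the root as $\Delta x$ and use \eqref{chiF}.
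\end{proof}

For $0\le j\le J$, positive integers $u,v\le E$ and a class $b\bmod u$, define
$$T(\y;j,u,b,v)=\sum_{\substack{\af\in\ac,\ N\af\le Q/u\\ (N\af,u)=1,\ v\mid N\af}}R_\af(\y;I_j,u,b).$$
Let $\mathcal E$ be the set of $\y$ with $|\y|\le X$ for which at least one of these sums exceeds $X/E^3$ in absolute value. Since $m+2=d$, Theorem \ref{var} gives
$$\sum_{|\y|\le X}|T(\y;j,u,b,v)|^2\ll X^{m+2}E^{-11}L^C.$$
There are $O(E^3L^2)$ choices of $(j,u,b,v)$. By Chebyshev's inequality,
$$\#\mathcal E\ll E^3L^2\cdot X^mE^{-5}L^C\ll X^m/E.$$

Now fix an admissible $\y\notin\mathcal E$ and take $I=I_j$. We must bound
\begin{equation}\label{diff}
\sum_{q\le Q}\Big(\#\{x\in I:q\mid n\}-|I|\frac{\varrho(q)}q\Big).
\end{equation}
Factor $q=uq'$ with $u\mid D^\infty$ and $(q',D)=1$.

Consider first the terms with $u>E$. The counting functions contribute at most $\sum_{n_D>E}\tau(n)$, which is $O(X)$ by \eqref{t3}. By \eqref{t2} and Lemma \ref{sing}, the expected values contribute
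$$\ll X\sum_{u\mid D^\infty,\ u>E}\frac{\varrho(u)}u\sum_{q'\le Q}\frac{\varrho(q')}{q'}\ll XE^{-\sigma}L^2\ll X.$$

By Lemma \ref{ideals} and the Chinese remainder theorem, the remaining terms of \eqref{diff} add up to
$$\sum_{\substack{u\mid D^\infty\\ u\le E}}\ \sum_{\substack{b\bmod u\\ u\mid F(b,\y)}}\ \sum_{\substack{\af\in\ac,\ N\af\le Q/u\\ (N\af,u)=1,\ (N\af,D)=1}}R_\af(\y;I,u,b).$$
We keep the condition $(N\af,u)=1$, and detect $(N\af,D)=1$ by $\sum_{v\mid(N\af,D)}\mu(v)$. The terms with $v\le E$ give at most $E^3$ sums $T(\y;j,u,b,v)$. Their total is at most $X$ in absolute value, since $\y\notin\mathcal E$.

For $v>E$ we estimate the two parts of $R_\af$ separately. If $\af\in\ac$ and $\af\mid x+\xi(\y)$, then $N\af$ divides $\chi_\y(\Delta x)$. By \eqref{chiF} it divides $n$. In particular,
\begin{equation}\label{mult}
\#\{\af\in\ac:\af\mid x+\xi(\y)\}\le\sum_{q\mid n}a(q)\le\tau(n)^d.
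\end{equation}
This argument is valid for every $m$ and every $\y\ne{\bf0}$. An integer $x$ counted by a term with $v>E$ has $v\mid n$, and so $n_D>E$. It is counted at most $\tau(n)^{d+2}$ times. By \eqref{t3}, the counting functions therefore contribute $O(X)$. By \eqref{t1} and \eqref{t2}, the expected values contribute
\begin{align*}
&\ll X\sum_{u\mid D^\infty}\frac{\varrho(u)}u\sum_{v\mid D,\ v>E}\mu(v)^2\sum_{q\le Q,\ v\mid q}\frac{\tau_d(q)}q\\
&\ll XL^{d+1}E^{-\sigma}\prod_{p\mid D}\big(1+dp^{-1+\sigma}\big)\ll X.
\end{align*}
This proves \eqref{est1}.

\section{The estimates involving lattices}

In this section $m\ge1$ is arbitrary and we prove Theorem \ref{var}. For a lattice $\Gamma\subset\zb^k$ of finite index, let $\ell(\Gamma)$ be the least maximum norm of a nonzero vector of $\Gamma$. Minkowski's theorem gives $\ell(\Gamma)\le(\det\Gamma)^{1/k}$. We use a standard form of the Lipschitz principle; see Davenport \cite{Davenport}.

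\begin{lemma}\label{lip}
If $\mathcal B\subset[-2X,2X]^k$ is a box and ${\bf a}\in\zb^k$, then
$$\#\big((\Gamma+{\bf a})\cap\mathcal B\big)=\frac{\mathrm{vol}\,\mathcal B}{\det\Gamma}+O_k\bigg(1+\Big(\frac X{\ell(\Gamma)}\Big)^{k-1}\bigg).$$
\end{lemma}

\begin{proof}
A reduced basis ${\bf b}_1,\dots,{\bf b}_k$ of $\Gamma$ satisfies
$$\Big|\sum_it_i{\bf b}_i\Big|\gg_k\max_i|t_i||{\bf b}_i|\ge\ell(\Gamma)\max_i|t_i|$$
for all real $t_i$. In these coordinates $\mathcal B-{\bf a}$ is a convex set of volume $\mathrm{vol}\,\mathcal B/\det\Gamma$ and diameter $O_k(X/\ell(\Gamma))$. The number of integer points in a convex set of diameter $T$ differs from its volume by $O_k(1+T^{k-1})$.
\end{proof}

Put $r=m+2\ge3$. For $\af,\bfr\in\ac$ define
\begin{align*}
\Lambda_\af&=\{(x,\y)\in\zb^{r-1}:\af\mid x+\xi(\y)\},\\
\Gamma_{\af,\bfr}&=\{(x,x',\y)\in\zb^r:(x,\y)\in\Lambda_\af,\ (x',\y)\in\Lambda_\bfr\}.
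\end{align*}
By \eqref{lin}, these are lattices of determinants $N\af$ and $N\af\,N\bfr$. The latter holds whether or not $\af$ and $\bfr$ are coprime. The next lemma shows that they rarely contain an unusually short vector.

\begin{lemma}\label{short}
Let $4\le P\le X^{r/2}$. With $\af$ and $\bfr$ running over the ideals in $\ac$ whose norms lie in $(P,2P]$, we have
$$\sum_{\af,\bfr}\ell(\Gamma_{\af,\bfr})^{-(r-1)}\ll P^{2/r}L^C,\qquad\sum_\af\ell(\Lambda_\af)^{-(r-2)}\ll P^{1/(r-1)}L^C.$$
\end{lemma}

\begin{proof}
Minkowski's theorem gives
$$\ell(\Gamma_{\af,\bfr})\le(4P^2)^{1/r}\le P,\qquad\ell(\Lambda_\af)\le(2P)^{1/(r-1)}\le P.$$
By \eqref{lin}, a nonzero vector of either lattice with $\y={\bf0}$ has norm greater than $P$. So the shortest vectors have $\y\ne{\bf0}$.

Let $1\le Z\ll X$. We count the pairs with $\ell(\Gamma_{\af,\bfr})\le Z$ by first choosing a shortest vector $(x,x',\y)$. By \eqref{mult} and Lemma \ref{mom}, their number is at most
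$$\sum_{0<|\y|\le Z}\bigg(\sum_{|x|\le Z}\tau\big(F(x,\y)\big)^d\bigg)^2\ll Z^rL^C.$$
Thus the pairs with $Z/2<\ell(\Gamma_{\af,\bfr})\le Z$ contribute $O(ZL^C)$ to the first sum. Summing over powers of two $Z\ll P^{2/r}\le X$ proves the first bound.

In the same way, the number of $\af$ with $\ell(\Lambda_\af)\le Z$ is $O(Z^{r-1}L^C)$. Summing over powers of two $Z\ll P^{1/(r-1)}\le X$ proves the second bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{var}]
Let $X'=\lfloor X\rfloor+1$. By positivity we may extend the sum over $\y$ to the box $\mathcal Y=(-X',X']^m$. The number of its integer points equals its volume $Y$.

By Cauchy's inequality, at the cost of a factor $L^2$, it suffices to treat the ideals with $P<N\af\le2P$, where $1/2\le P\le Q$. There are $O(P)$ of them. Since $|R_\af|\le1$, the ranges with $P<4$ contribute $O(X^m)$. So assume $P\ge4$.

Write
$$R_\af(\y;I,u,b)=U_\af(\y)-M_\af,\qquad M_\af=\frac{|I|}{uN\af}\ll\frac XP.$$
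The sum $\sum_{\y\in\mathcal Y}U_\af(\y)U_\bfr(\y)$ counts the points of $I\times I\times\mathcal Y$ in one coset of the lattice
$$\{(x,x',\y)\in\Gamma_{\af,\bfr}:u\mid x,\ u\mid x'\}.$$
As $u$ is prime to $N\af\,N\bfr$, this lattice has determinant $u^2N\af\,N\bfr$. Its shortest vector is no shorter than that of $\Gamma_{\af,\bfr}$. Lemma \ref{lip} gives, uniformly in $u$ and $b$,
$$\sum_{\y\in\mathcal Y}U_\af(\y)U_\bfr(\y)=YM_\af M_\bfr+O\bigg(1+\Big(\frac X{\ell(\Gamma_{\af,\bfr})}\Big)^{r-1}\bigg).$$
Similarly,
$$\sum_{\y\in\mathcal Y}U_\af(\y)=YM_\af+O\bigg(1+\Big(\frac X{\ell(\Lambda_\af)}\Big)^{r-2}\bigg).$$

When we expand $\sum_\y(U_\af-M_\af)(U_\bfr-M_\bfr)$, the four main terms cancel. Summing the errors over $\af$ and $\bfr$ by Lemma \ref{short}, we obtain
\begin{align*}
\sum_{\y\in\mathcal Y}\Big|\sum_\af\lambda_\af R_\af\Big|^2
&\le\sum_{\af,\bfr}\Big|\sum_{\y\in\mathcal Y}R_\af R_\bfr\Big|\\
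&\ll P^2+X^{r-1}P^{2/r}L^C+XP+X^{r-1}P^{1/(r-1)}L^C.
\end{align*}
Since $P\le X^{r/2}$ and $r\ge3$, every term on the right is $O(X^{r-1}P^{2/r}L^C)$. This is the required estimate.
\end{proof}

\section{The estimates involving the divisor function}\label{secdiv}

The discriminant of $F(\cdot,\y)$ varies with $\y$, so we begin with a bound for the number of roots which does not involve it.

\begin{lemma}\label{local}
Let $k\ge0$ be fixed. For all $\y\in\zb^m$, all primes $p$ and $0\le\alpha\le1/(4d)$ we have
$$\sum_{j\ge1}(j+1)^kp^{j\alpha}\frac{\varrho_\y(p^j)}{p^j}\ll p^{-1+d\alpha}.$$
\end{lemma}

\begin{proof}
Factor $F(x,\y)=c\prod_{i=1}^d(x-\theta_i)$ over $\overline{\qb}_p$. If $p^j\mid F(x,\y)$, then
$$v_p(x-\theta_i)\ge\frac{j-v_p(c)}d$$
for some $i$. For a given $i$, the $x\in\zb_p$ with this property form a set of measure at most $p^{-\lceil(j-v_p(c))/d\rceil}$. Hence
$$\varrho_\y(p^j)p^{-j}\le d|c|\,p^{-\lceil j/d\rceil}.$$
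Grouping the terms according to $h=\lceil j/d\rceil$, we see that the sum is
$$\ll\sum_{h\ge1}h^kp^{-h(1-d\alpha)}\ll p^{-1+d\alpha}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{mom}]
We use the argument of van der Corput and Landreau \cite{Landreau}. We have $1\le n\ll Z^d$, so $n$ has $O(1)$ prime factors greater than $(2Z)^{1/2}$, counted with multiplicity. Group the other prime factors greedily into products of size at most $2Z$, all but one of which exceed $(2Z)^{1/2}$. There are $O(1)$ such products. It follows that
$$\tau(n)^k\ll\sum_{u\mid n,\ u\le2Z}\tau(u)^C.$$
For $u\le2Z$ there are $O(Z\varrho(u)/u)$ integers $|x|\le Z$ with $u\mid n$. By Lemma \ref{local} with $\alpha=0$, the sum in question is
$$\ll Z\prod_{p\le2Z}\big(1+O(1/p)\big)\ll Z(\log2Z)^C.\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{tail}]
Since $0<|D|\ll X^C$, the integer $D$ has $O(L)$ prime factors. Also $L^{d\sigma}=\exp(d)$. Therefore
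$$\sum_{p\mid D}p^{-1+d\sigma}\ll\sum_{p\le L}\frac1p+L\cdot L^{-1+d\sigma}\ll\log\log L.$$
This gives \eqref{t1}. The bound \eqref{t2} follows from \eqref{t1} and Lemma \ref{local}.

Suppose that $n_D>E$. Then either $n$ is divisible by a prime $p\mid D$ with $p>X^{1/2}$, or $n$ has a divisor $u\mid D^\infty$ with $E<u\le EX^{1/2}\le X$. There are $O(1)$ primes of the first kind. Each has $\varrho(p)\ll1$, and so accounts for $O(X^{1/2})$ values of $x$. By \eqref{t2}, the second case accounts for
$$\ll X\sum_{u\mid D^\infty,\ u>E}\frac{\varrho(u)}u\ll XE^{-\sigma}(\log L)^C\ll XL^{-A}$$
values of $x$. As $A$ is arbitrary, Cauchy's inequality and Lemma \ref{mom} give \eqref{t3}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mid}]
Put
$$s=\frac{\log L}{100(d+1)},\qquad w=X^{1/s},$$
so that $w\le X^{1/2}$. Let $n_w$ be the largest divisor of $n$ with no prime factor exceeding $w$. Since $n\le X^{d+1}$, we have
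\begin{equation}\label{rough}
\tau(n/n_w)\le2^{(d+1)s}\le L^{1/100}.
\end{equation}

We first show that $n_w$ is rarely large. Apply Lemma \ref{local} with $\alpha=B/\log w$, where $B$ is a large constant. We have $\sum_{p\le w}p^{-1+d\alpha}=\log\log w+O_B(1)$. Hence Rankin's trick gives
\begin{equation}\label{rankin}
\sum_{\substack{u>X^{1/2}\\ p\mid u\Rightarrow p\le w}}\frac{\varrho(u)}u\le X^{-\alpha/2}\prod_{p\le w}\big(1+O(p^{-1+d\alpha})\big)\ll_B\exp(-Bs/2)L^C\ll L^{-A}.
\end{equation}
Here $C$ does not depend on $B$, and $B$ is chosen in terms of $A$. If $n_w>X^{1/2}$, then $n_w$ has a divisor in $(X^{1/2},X]$. By \eqref{rankin} this happens for $O(XL^{-A})$ values of $x$. Cauchy's inequality and Lemma \ref{mom} now yield
\begin{equation}\label{smoothtail}
\sum_{|x|\le X,\ n_w>X^{1/2}}\tau(n)\ll XL^{-A}.
\end{equation}

For real $t$ define the multiplicative function
$$h_t(n)=\Big|\sum_{q\mid n_w}q^{it}\Big|.$$
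The Fej\'er kernel $\int_{-1}^1(1-|t|)\exp(itz)\,dt$ is nonnegative, and is at least $1/2$ when $|z|\le1$. Therefore, for every real $z$,
$$\#\{q\mid n_w:|\log q-z|\le W\}\le2W\int_{-1/W}^{1/W}h_t(n)\,dt.$$
Every divisor of $n$ is a divisor of $n_w$ times a divisor of $n/n_w$. By \eqref{rough}, the sum in the lemma is at most
\begin{equation}\label{fejer}
2L^{1/100}W\int_{-1/W}^{1/W}\sum_{|x|\le X}h_t(n)\,dt.
\end{equation}

Write $h_t=1*g_t$. The multiplicative function $g_t$ is supported on integers whose prime factors are at most $w$. Moreover $|g_t|\le1$, because $|h_t(p^j)-h_t(p^{j-1})|\le1$. By \eqref{smoothtail},
$$\sum_{|x|\le X}h_t(n)=\sum_{u\le X^{1/2}}g_t(u)\Big(\frac{2X\varrho(u)}u+O(\varrho(u))\Big)+O(XL^{-A}).$$
The terms $O(\varrho(u))$ add up to $O(X^{1/2}L^C)$ by Lemma \ref{local}. Completing the sum by \eqref{rankin}, we get
\begin{equation}\label{euler}
\sum_{|x|\le X}h_t(n)=2X\prod_{p\le w}\bigg(1+\sum_{j\ge1}g_t(p^j)\frac{\varrho(p^j)}{p^j}\bigg)+O(XL^{-A}).
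\end{equation}

For $p\nmid D$, Lemma \ref{ideals} and Hensel's lemma give $\varrho(p^j)=a(p)$ for all $j\ge1$. The corresponding factor in \eqref{euler} is
$$1+\frac{a(p)(|1+p^{it}|-1)}p+O(p^{-2}).$$
For $p\mid D$ the factor is $1+O(1/p)$. By \eqref{t1}, the product is
$$\ll(\log L)^C\exp\bigg(\sum_{p\le w}\frac{a(p)(|1+p^{it}|-1)}p\bigg).$$
The inequality between the arithmetic and geometric means gives
$$|1+p^{it}|\le\frac{|1+p^{it}|^2+2}{2\sqrt2}=\sqrt2+\frac{\cos(t\log p)}{\sqrt2}.$$
Comparing with the Euler product of $\zeta_K$ in the usual way, we have
$$\sum_{p\le w}\frac{a(p)\cos(t\log p)}p=\log\Big|\zeta_K\Big(1+\frac1{\log w}+it\Big)\Big|+O(1).$$
This is at most $\log L+O(1)$ when $t=0$, and at most $\log(1/|t|)+O(1)$ when $0<|t|\le1$. Hence, for $0<|t|\le1$,
$$\sum_{|x|\le X}h_t(n)\ll XL^{\sqrt2-1}|t|^{-1/\sqrt2}(\log L)^C.$$
Inserting this bound in \eqref{fejer} proves the lemma.
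\end{proof}

\section{The singular series}\label{secss}

\begin{proof}[Proof of Lemma \ref{sing}]
Write $\varrho=a*\beta$. The function $\beta$ is multiplicative, and
\begin{equation}\label{beta}
\sum_{j\ge0}\beta(p^j)z^j=\bigg(\sum_{j\ge0}\varrho(p^j)z^j\bigg)\prod_{\mathfrak p\mid p}\big(1-z^{\deg\mathfrak p}\big).
\end{equation}
If $p\nmid D$, then $\varrho(p^j)=a(p)$ for all $j\ge1$. So $\beta(p)=0$ and $\beta(p^j)\ll1$. If $p\mid D$, then Lemma \ref{local} gives
$$\sum_{j\ge0}|\beta(p^j)|p^{-j(1-\sigma)}\le\big(1+O(p^{-1+d\sigma})\big)\big(1+p^{-1+\sigma}\big)^d.$$
By \eqref{t1} we have $\sum_u|\beta(u)|u^{-1+\sigma}\ll(\log L)^C$. Since $\log u\le u^\sigma/\sigma$, it follows that
\begin{equation}\label{betasum}
\sum_{u\ge1}\frac{|\beta(u)|(1+\log u)}u\ll(\log L)^C.
\end{equation}
In particular the limit defining $\sg(\y)$ exists, and
$$\sg(\y)=\kappa\sum_{u\ge1}\frac{\beta(u)}u\ll(\log L)^C.$$
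Partial summation gives $\sum_{q\le t}a(q)/q=\kappa\log t+O(1)$ for $t\ge1$. By \eqref{betasum},
$$\sum_{q\le Q}\frac{\varrho(q)}q=\sum_{u\le Q}\frac{\beta(u)}u\Big(\kappa\log\frac Qu+O(1)\Big)=\sg(\y)\log Q+O\big((\log L)^C\big).$$

Finally, take $z=1/p$ in \eqref{beta}. Every Euler factor of $\sum_u\beta(u)/u$ is at least $(1-1/p)^d$, and those with $p\nmid D$ are $1+O(p^{-2})$. Therefore, by \eqref{t1},
$$\sg(\y)\gg\prod_{p\mid D}(1-1/p)^d\gg(\log L)^{-C}.\qedhere$$
\end{proof}

This completes the proof of Theorem \ref{mth}.

\begin{proof}[Proof of Corollary \ref{cor}]
Since $F$ is homogeneous, $\varrho_p(q)=\varrho_1(q)$ whenever $p\nmid q$. So the Dirichlet series defining $\sg(p)$ and $\sg(1)$ differ only in their Euler factors at $p$. By Lemma \ref{local},
$$\sg(p)=\sg(1)\big(1+O(1/p)\big).$$
The first assertion follows from Theorem \ref{mth} with $I=(0,X]$, once the primes $p\le L$ are added to the exceptional set. By Lemma \ref{mom}, the exceptional primes contribute $O(X^2L^C/E)$ to the double sum. The second assertion now follows from $\pi(X)\log X=X+O(X/L)$.
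\end{proof}

\section{Final remarks}

The value $m=d-2$ is the limit of our argument. The mean square over $\y$ involves $O(X^{m+2})$ points $(x,x',\y)$, and pairs of divisors whose product can be as large as $X^d$. When $m=d-2$ these two quantities have the same order. This is why the middle divisors are bounded rather than evaluated, and why we obtain no secondary term. A power saving, a smaller family, or a treatment of $\tau_k$ with $k\ge3$ would require information on the lattices $\Gamma_{\af,\bfr}$ at scales where a box contains only boundedly many of their points. The conjecture \eqref{conj} for an individual polynomial of degree $d\ge3$ remains open.

\end{document}
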